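# ON THE DEGREE OF REGULARITY OF RANDOM POLYNOMIAL SYSTEMS OVER A FINITE FIELD

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $f_1,\dots,f_m$ be random forms of degree $k$ in $n$ variables over a finite field. We determine their degree of regularity up to a factor $1+o(1)$ throughout the range $n\ll m\ll n^k$, with or without the field equations. For quadrics over $\mathbb F_2$ the answer is $n^2/8m$, as predicted by Bardet, Faugère & Salvy from the unproved hypothesis of semi-regularity. No system has an asymptotically smaller degree of regularity, and the same degree is a sharp threshold for solution by linearisation. The main step is to show that, for any bilinear map, random elements over a finite field generate the target almost as quickly as generic elements do.

*2020 Mathematics Subject Classification.* Primary: 13D40, 13P10. Secondary: 11T71, 15B52.

## 1. Introduction

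Let $\mathbb F$ be a finite field with $q$ elements and let $S=\mathbb F[x_1,\dots,x_n]$. Let $R=S/J$, where $J$ is a homogeneous ideal contained in $(x_1^2,\dots,x_n^2)$. The cases of interest are $J=0$ and $J=(x_1^q,\dots,x_n^q)$, the latter coming from the field equations $x_i^q=x_i$. Fix $k\ge2$. The *degree of regularity* of forms $f_1,\dots,f_m\in S_k$ is
$$
d_{\rm reg}(f)=\min\{d : (R/(f_1,\dots,f_m))_d=0\},
$$
and is infinite if there is no such $d$. It is the standard parameter for estimating the cost of solving, by Gröbner bases or by the linearisation method XL **[CKPS]**, a system with leading forms $f_i$.

We study $d_{\rm reg}(f)$ when the $f_i$ are *random*, which will always mean independent and uniformly distributed. Bardet, Faugère & Salvy (**[BFS]**, **[Ba]**) conjectured that random systems are semi-regular with probability tending to 1. For $R=\mathbb F_2[x]/(x_1^2,\dots,x_n^2)$, this says that the Hilbert series of $R/(f)$ is
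$$
\frac{(1+t)^n}{(1+t^k)^m},
$$
truncated at its first non-positive coefficient. From this hypothesis they computed $d_{\rm reg}$ asymptotically. For $k=2$ and $n\ll m\ll n^2$, which is the range of subexponential complexity, the prediction is
$$
d_{\rm reg}\sim \frac{n^2}{8m}.
$$

Such predictions are widely used in cryptanalysis, but much less has been proved. Hodges, Molina & Schlather **[HMS]** studied the existence of semi-regular sequences over $\mathbb F_2$. Semaev & Tenti **[ST]** obtained upper bounds for random systems over any finite field, provided they are so overdetermined as to be solvable in polynomial time. Hsieh & Kothari **[HK]** obtained the order of magnitude $(n^k/m)^{1/(k-1)}$ as an upper bound in characteristic 0, for coefficients drawn from a very large set. Even for generic forms, the expected Hilbert series is the subject of Fröberg's conjecture **[Fr]**. For many forms in many variables, the results on that conjecture mostly concern degrees below $2k$ (**[HL]**, **[Ne]**, **[BDL]**).

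Our main result (Theorem 3.1) is that, over every finite field and whenever $n\ll m\ll n^k$, a random system satisfies
$$
d_{\rm reg}(f)\sim\frac{k-1}{k}\Bigl(\frac{n^k}{k^2m}\Bigr)^{1/(k-1)}
$$
with probability tending to 1. The case $q=k=2$ is the prediction above. The lower bound holds for every system, random or not. We deduce (Corollary 3.4) the corresponding threshold for linearisation. We do not prove semi-regularity itself. Moreover, for $m=\alpha n$ with $\alpha$ fixed, our bounds have a relative error which tends to 0 only as $\alpha\to\infty$.

The main difficulty is the size of the field. Over a large field, one good system suffices, since a non-zero minor of the Macaulay matrix is unlikely to vanish at a random point. Over $\mathbb F_2$ the degree of the minor is far too large for this argument. We show instead (Theorem 3.2) that generic forms may be exchanged for random ones, one at a time, at a total cost of $o(m)$ extra forms. The generic case is treated by specialising to an explicit family, whose Hilbert function is bounded by a recursively defined sequence.

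Section 2 collects the tools we need. The new results are stated in Section 3. The exchange argument occupies Section 4, and the other proofs are in Section 5.

## 2. Preliminary results

The material in this section is elementary or is a variant of known results. We include proofs because we need statements valid in every characteristic.

Throughout, $K$ is an algebraically closed field, and 'general' means belonging to a suitable dense Zariski open set. Since rank is lower semicontinuous, an upper bound for the dimension of a quotient which holds for one choice of relations also holds for a general choice. It continues to hold when more relations are added.

Write $H_A(t)$ for the Hilbert series of a graded quotient $A$ of a polynomial ring. If $g$ has degree $k$, then $\dim(A/gA)_d\ge\dim A_d-\dim A_{d-k}$. Hence, for forms $g_1,\dots,g_m$ of degree $k$ and real $0<t<1$,
$$
H_{A/(g_1,\dots,g_m)}(t)\ge(1-t^k)^mH_A(t). \tag{2.1}
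$$

We shall use the Schwartz–Zippel lemma with multiplicities **[DKSS]**. It states that, if $P$ is a non-zero polynomial of degree $r$ in $N$ variables over a field $L$, and $\Omega\subset L$ is finite, then the multiplicities of $P$ at the points of $\Omega^N$ sum to at most $r|\Omega|^{N-1}$. The following consequence is essentially known.

**Lemma 2.1.** *Let $L$ be an extension of $\mathbb F$. Let $M$ be a matrix of linear forms over $L$ in $u_1,\dots,u_N$, of rank $r$ over $L(u_1,\dots,u_N)$. Then the average rank of $M(\xi)$, for $\xi\in\mathbb F^N$, is at least $r/2$.*

*Proof.* Passing to a submatrix, we may suppose that $M$ is $r\times r$. If $M(\xi)$ has corank $c$, then, after row operations over $L$, there are $c$ rows vanishing at $\xi$. Thus $\det M$ has multiplicity at least $c$ at $\xi$, and so the average corank is at most $r/q$. ∎

Next let $T$ be a finite set, and let $p=(p_I)$ be a family of non-negative reals indexed by the non-empty subsets $I\subset T$. For $\Sigma\subset T$, put
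$$
Z_\Sigma(p)=\sum_{\mathcal M}\ \prod_{I\in\mathcal M}(-p_I),
$$
where $\mathcal M$ runs over all collections of pairwise disjoint non-empty subsets of $\Sigma$. Thus $Z_\emptyset=1$ and, for $v\in\Sigma$,
$$
Z_\Sigma=Z_{\Sigma\setminus v}-\sum_{v\in I\subset\Sigma}p_I\,Z_{\Sigma\setminus I}. \tag{2.2}
$$
Call $p$ *admissible* if $Z_\Sigma(p)\ge0$ for all $\Sigma\subset T$. In that case (2.2) shows that
$$
0\le Z_T(p)\le Z_\Sigma(p)\qquad\text{for all }\Sigma\subset T. \tag{2.3}
$$

Let $V_v$, for $v\in T$, be $K$-vector spaces of dimension $w$, and put $V_I=\bigotimes_{v\in I}V_v$. Given subspaces $F_I\subset V_I$, define
$$
Q_T=V_T\Big/\sum_I F_I\otimes V_{T\setminus I}.
$$
The next result is a version of the theorem of He, Li, Sun & Zhang **[HLSZ]**, conjectured in **[SMLM]**, that Shearer's bound **[Sh]** is sharp for the quantum Lovász local lemma. Their theorem is stated over $\mathbb C$.

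**Proposition 2.2.** *Let $p$ be admissible and let $\delta>0$. Suppose that each $F_I$ is spanned by $\lceil(1+\delta)p_Iw^{|I|}\rceil$ general elements of $V_I$. If $w$ exceeds a bound depending only on $p$ and $\delta$, then*
$$
\dim Q_T\le Z_T(p)\,w^{|T|}.
$$

*Proof.* We use induction on $|T|$, the case $T=\emptyset$ being trivial. If $Z_\Sigma=0$ for a proper subset $\Sigma$, then $Q_\Sigma=0$ for large $w$, and hence $Q_T=0$. So suppose that $Z_\Sigma>0$ for all proper subsets.

Choose $v\in T$ and put $T'=T\setminus v$. For each $I\ni v$ with $p_I>0$, set
$$
\sigma_I=\frac{Z_{T'}}{Z_{T\setminus I}},\qquad \alpha_I=\frac{p_I}{\sigma_I}.
$$
By (2.2), $\sum\alpha_I=1-Z_T/Z_{T'}$. We may therefore write
$$
V_v=E_0\oplus\bigoplus_I E_I,\qquad \dim E_I\le\lceil\alpha_Iw\rceil,\qquad \dim E_0\le \frac{Z_T}{Z_{T'}}\,w .
$$
For $|I|\ge2$, let $W_I\subset V_{I\setminus v}$ be spanned by $\lceil(1+\delta/2)\sigma_Iw^{|I|-1}\rceil$ general elements. For $I=\{v\}$, let $W_I=K$. When $w$ is large,
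$$
\dim E_I\otimes W_I\le(1+\delta)p_Iw^{|I|},
$$
so we may specialise $F_I$ to $E_I\otimes W_I$. The $F_I$ with $I\subset T'$ remain general. Then
$$
Q_T=(E_0\otimes Q_{T'})\oplus\bigoplus_I (E_I\otimes Q^I),
$$
where $Q^I$ is the quotient of $Q_{T'}$ by the image of $W_I\otimes V_{T\setminus I}$. By induction, the first summand has dimension at most $Z_Tw^{|T|}$. It remains to show that $Q^I=0$, which is clear for $I=\{v\}$.

For $|I|\ge2$, let $p(\sigma)$ be the family on $T'$ obtained from $p$ by adding $\sigma$ to $p_{I\setminus v}$. Then
$$
Z_{T'}(p(\sigma))=Z_{T'}-\sigma Z_{T\setminus I},
$$
which is positive for $0\le\sigma<\sigma_I$ and zero for $\sigma=\sigma_I$. Suppose that some $Z_\Sigma(p(\sigma))$, with $\Sigma\subset T'$, vanished for a value $0\le\sigma<\sigma_I$. At the first such value, $p(\sigma)$ would be admissible and (2.3) would give $Z_{T'}(p(\sigma))=0$, a contradiction. Hence $p(\sigma_I)$ is admissible. The inductive hypothesis, applied to $p(\sigma_I)$ and $\delta/2$, gives $Q^I=0$. ∎

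We need only the case in which $p_I=k!\,\rho$ for $|I|=k$ and $p_I=0$ otherwise, where $\rho>0$. Put $\psi(z)=z-\rho z^k$ and write
$$
\exp\psi(z)=\sum_{d\ge0}a_dz^d.
$$
Equivalently, $a_0=1$, $a_d=0$ for $d<0$, and
$$
d\,a_d=a_{d-1}-k\rho\,a_{d-k}. \tag{2.4}
$$
Counting collections of disjoint $k$-subsets gives, for $|T|=d$,
$$
Z_T=\sum_{0\le j\le d/k}(-\rho)^j\frac{d!}{j!\,(d-kj)!}=d!\,a_d. \tag{2.5}
$$
Let $\ell$ be the least $d\ge0$ with $a_d\le0$. Also put
$$
z_0=(k^2\rho)^{-1/(k-1)},\qquad \Delta=\frac{k-1}{k}\,z_0=\max_{z\ge0}\ z(1-k\rho z^{k-1}).
$$

**Lemma 2.3.**

i) *$\ell$ is finite, and $\limsup_{\rho\to0}\ell/\Delta\le1$.*

ii) *If $0<z\le z_0$, then $|a_d|z^d\le\exp\psi(z)$ for all $d$.*

*Proof.* For (i), put $y_d=a_{d-1}/a_d$ for $1\le d<\ell$, and $y_d=0$ for $d\le0$. For $1\le d<\ell$, the recurrence (2.4) becomes
$$
d=y_d\,(1-k\rho\,y_{d-1}\cdots y_{d-k+1}).
$$
Hence $y_d\ge d$ and, by induction, the sequence $y_d$ is non-decreasing. With $y=y_{d-k+1}$, it follows that $d\le y_d(1-k\rho y^{k-1})$. In particular $k\rho y^{k-1}<1$, and we obtain
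$$
y_{d-k+1}<k^{1/(k-1)}z_0\le4\Delta,\qquad y_d\ge\frac d\Delta\,y_{d-k+1}.
$$
Given $\varepsilon>0$, let $d_0=\lceil(1+\varepsilon)\Delta\rceil$. If $j\ge0$ and $d_0+(j+1)(k-1)<\ell$, then
$$
(1+\varepsilon)^j\Delta\le y_{d_0+j(k-1)}<4\Delta .
$$
Thus $\ell-d_0$ is bounded above in terms of $\varepsilon$ and $k$ alone. Since $\Delta\to\infty$ as $\rho\to0$, this proves (i).

For (ii), the inequality $1-\cos k\theta\le k^2(1-\cos\theta)$ gives
$$
\psi(z)-\operatorname{Re}\psi(ze^{i\theta})\ge(z-k^2\rho z^k)(1-\cos\theta)\ge0.
$$
Now apply Cauchy's estimate on the circle of radius $z$. ∎

## 3. Main results

For small $t$, the logarithm of the conjectured Hilbert series is close to
$$
\Psi(t)=nt-mt^k.
$$
On $t\geq 0$, the function $t\Psi'(t)$ increases up to $t=t_0$, where it attains its maximum $D$. These are given by
$$
t_0=\Bigl(\frac n{k^2m}\Bigr)^{1/(k-1)},\qquad
D=D(n,m)=\frac{k-1}{k}\,nt_0=\frac{k-1}{k}\Bigl(\frac{n^k}{k^2m}\Bigr)^{1/(k-1)}. \tag{3.1}
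$$
In particular, $D=n^2/8m$ when $k=2$.

**Theorem 3.1.** *For every $\varepsilon>0$ there is a constant $C$, depending only on $k$ and $\varepsilon$, such that the following hold for all $\mathbb F$ and $R$ as in §1, whenever $Cn\le m\le n^k/C$.*

i) *Random forms $f_1,\dots,f_m\in S_k$ satisfy $d_{\rm reg}(f)\le(1+\varepsilon)D$ with probability at least $1-e^{-m/C}$.*

ii) *All forms $f_1,\dots,f_m\in S_k$ satisfy $d_{\rm reg}(f)\ge(1-\varepsilon)D$.*

It is in the first part that the size of the field matters. We deal with it by the following comparison, which has nothing to do with polynomials. A subscript $K$ denotes extension of scalars to an algebraically closed field $K\supset\mathbb F$.

**Theorem 3.2.** *Let $U\times X\to Y$, written $(u,x)\mapsto ux$, be a bilinear map of finite-dimensional vector spaces over $\mathbb F$. Let $m\ge1$, and suppose that*
$$
g_1X_K+\dots+g_mX_K=Y_K
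$$
*for some $g_1,\dots,g_m\in U_K$. If $0\le c\le m$ and $f_1,\dots,f_{m+c}$ are random elements of $U$, then*
$$
\Pr\bigl(f_1X+\dots+f_{m+c}X\ne Y\bigr)\le 5m\,(\dim Y)\,e^{-c^2/12m}.
$$

Observe that the bound is independent of $q$, $\dim U$ and $\dim X$. In our application $\log\dim Y=O(n)$, so $c$ may be an arbitrarily small proportion of $m$ once $m/n$ is large.

Both parts of Theorem 3.1 also require information about general forms, in arbitrary characteristic. Here asymptotic notation refers to any sequence of pairs $(n,m)$ with
$$
m/n\to\infty,\qquad m/n^k\to0, \tag{3.2}
$$
along which the field may also vary. Note that (3.2) implies $D\to\infty$ and $t_0\to0$.

**Proposition 3.3.** *Assume (3.2), and let $A$ be the quotient of $K[x_1,\dots,x_n]$ by $m$ general forms of degree $k$.*

i) *$A_d=0$ for some $d\le(1+o(1))D$.*

ii) *For fixed $0<\tau<1$, we have $\log H_A(\tau t_0)\le\Psi(\tau t_0)+o(D)$.*

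Finally, consider inhomogeneous systems with a solution $\xi\in\mathbb F^n$. Let $P_d\subset S$ be the space of polynomials of degree at most $d$, and let $P_d(\xi)$ be the hyperplane of those vanishing at $\xi$. Given $f_1,\dots,f_m\in P_k(\xi)$, linearisation in degree $d$ computes one of the spaces
$$
M_d=\sum_if_iP_{d-k},\qquad M'_d=M_d+\sum_j(x_j^q-x_j)P_{d-q},
$$
according to whether the field equations are omitted or included. We have $M_d\subset M_d'\subset P_d(\xi)$. The linearised system determines the values of all the monomials precisely when the space computed is the whole of $P_d(\xi)$.

**Corollary 3.4.** *For a suitable $C=C(k,\varepsilon)$, the following hold whenever $Cn\le m\le n^k/C$.*

i) *If the $f_i$ are random elements of $P_k(\xi)$, then, with probability at least $1-e^{-m/C}$, we have $M_d=P_d(\xi)$ for all $d\ge(1+\varepsilon)D$.*

ii) *For any $f_i\in P_k(\xi)$, we have $M'_d\ne P_d(\xi)$ for $1\le d<(1-\varepsilon)D$.*

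For example, when $k=2$ and (3.2) holds, the point $\xi$ can be recovered, with probability tending to 1, by Gaussian elimination on a matrix with
$$
\exp\Bigl((1+o(1))\,\frac{n^2}{8m}\log\frac mn\Bigr)
$$
columns.

## 4. Proof of Theorem 3.2

We begin by comparing one generic element with two random ones. The point is that, if a second random element contributes almost as much as the first, then a generic element cannot contribute much more. Successive increments of this kind have been used for generic elements in **[Ne]** and **[BC]**. The subsequent exchange of one parameter for another is in the spirit of **[AG]**.

**Lemma 4.1.** *Let $X'$ and $Y'$ be finite-dimensional vector spaces over an extension $L$ of $\mathbb F$, and let $U\to\operatorname{Hom}_L(X',Y')$ be $\mathbb F$-linear. For random $f,f'\in U$, define $r_1$ and $r_2$ by*
$$
r_1=\mathbb E\operatorname{rk}f,\qquad r_1+r_2=\mathbb E\dim(\operatorname{im}f+\operatorname{im}f').
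$$
*Let $g$ be the generic element of $U$, whose coordinates are independent indeterminates over $L$. Then*
$$
\operatorname{rk}g\le 3r_1-2r_2.
$$

*Proof.* The image of $(f,f'):X'\to Y'\oplus Y'$ has dimension $\operatorname{rk}f+\operatorname{rk}(f'|\ker f)$. Addition maps it onto $\operatorname{im}(f+f')$. The kernel of this surjection consists of pairs $(y,-y)$ with $y\in\operatorname{im}f\cap\operatorname{im}f'$. Hence
$$
\operatorname{rk}f+\operatorname{rk}(f'|\ker f)\le\operatorname{rk}(f+f')+\dim(\operatorname{im}f\cap\operatorname{im}f').
$$
Now $f+f'$ is uniformly distributed, and the last term has expectation $2r_1-(r_1+r_2)$. Therefore
$$
\mathbb E\operatorname{rk}(f'|\ker f)\le r_1-r_2. \tag{4.1}
$$
On the other hand, for each fixed $f$, Lemma 2.1 gives
$$
\operatorname{rk}g\le\operatorname{rk}f+\operatorname{rk}(g|\ker f)\le\operatorname{rk}f+2\,\mathbb E_{f'}\operatorname{rk}(f'|\ker f).
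$$
Averaging over $f$ and using (4.1) gives the result. ∎

The hypothesis of the theorem says that a certain minor is a non-zero polynomial in the coordinates of $g_1,\dots,g_m$. We may therefore take these coordinates to be independent indeterminates. Let $L_i$ be the field generated over $\mathbb F$ by the coordinates of $g_1,\dots,g_i$. Let $f_1,f_2,\dots$ be random elements of $U$. For $0\le i\le m$ and $j\ge0$, put
$$
Y_{i,j}=Y_{L_i}\Big/\Bigl(\sum_{a\le i}g_aX_{L_i}+\sum_{b\le j}f_bX_{L_i}\Bigr),
\qquad h(i,j)=\mathbb E\dim Y_{i,j}.
$$
Then $h(m,j)=0$, and $0\le h(i,j)\le N$, where $N=\dim Y$. The probability to be estimated is at most $h(0,m+c)$.

For $i<m$, fix $f_1,\dots,f_j$ and apply Lemma 4.1 with $X'=X_{L_i}$, $Y'=Y_{i,j}$ and $g=g_{i+1}$. Averaging over $f_1,\dots,f_j$, we obtain
$$
h(i,j)-h(i+1,j)\le3\bigl(h(i,j)-h(i,j+1)\bigr)-2\bigl(h(i,j+1)-h(i,j+2)\bigr),
$$
that is,
$$
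h(i+1,j)\ge-2h(i,j)+5h(i,j+1)-2h(i,j+2). \tag{4.2}
$$

To solve this recursive inequality, take $0\le\theta\le1/6$ and set
$$
G_i=\sum_{j\ge0}e^{j\theta}h(i,j).
$$
We check that this converges. The hypothesis implies that the products $ux$ span $Y$, so $Y_{i,j}=0$ whenever $f_1,\dots,f_j$ span $U$. They fail to do so with probability at most $q^{\dim U-j}$, while $e^\theta<2\le q$.

Now multiply (4.2) by $e^{j\theta}$ and sum over $j\ge0$. The only negative boundary term is $-5e^{-\theta}h(i,0)$, so
$$
G_{i+1}\ge(-2+5e^{-\theta}-2e^{-2\theta})\,G_i-5N=e^{-\theta}(5-4\cosh\theta)\,G_i-5N.
$$
For $0\le\theta\le1/6$ we have
$$
5-4\cosh\theta\ge1-\tfrac52\theta^2\ge e^{-3\theta^2}.
$$
Hence $G_i\le e^{\theta+3\theta^2}(G_{i+1}+5N)$. Since $G_m=0$, it follows that
$$
G_0\le5mN\,e^{m(\theta+3\theta^2)},
$$
and so
$$
h(0,m+c)\le e^{-(m+c)\theta}G_0\le5mN\,e^{3m\theta^2-c\theta}.
$$
Taking $\theta=c/6m$ proves Theorem 3.2. ∎

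## 5. Remaining proofs

We first construct systems whose degree of regularity is bounded. The notation $a_d$, $\ell$, $z_0$, $\Delta$ is that of §2.

**Lemma 5.1.** *Fix $\rho>0$. There is a function $\mu(\nu)\sim\rho\nu^k$, independent of $K$, with the following property. For all large $\nu$, there are at most $\mu(\nu)$ forms of degree $k$ in $K[x_1,\dots,x_\nu]$ whose quotient ring $B$ satisfies*
$$
\dim B_d\le2a_d\nu^d\quad(d<\ell),\qquad B_\ell=0.
$$

*Proof.* It suffices to do this with $(1+3\delta)\rho\nu^k$ forms, for each fixed $\delta>0$. Choose an integer $b\ge\ell$ with $1/b\le\delta\rho$, and put $w=\lceil\nu/b\rceil$. We work with $b$ blocks of $w$ variables, spanning spaces $V_1,\dots,V_b$, and set the surplus variables to zero at the end.

Impose two kinds of relation. The first consists of all monomials of degree $k$ divisible by a product of two variables, possibly equal, from the same block. There are at most $(bw)^k/b$ of these. The second consists of $\lceil(1+\delta)k!\,\rho w^k\rceil$ general elements of $V_I$, for each $k$-subset $I\subset\{1,\dots,b\}$. For large $\nu$, the total is at most $(1+3\delta)\rho\nu^k$.

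For $d<k$ we have $a_d=1/d!$, and the required bound already holds in the polynomial ring. In particular $\ell\ge k$. For $d\ge k$, only monomials involving $d$ distinct blocks survive the relations of the first kind. The quotient in degree $d$ is therefore $\bigoplus_{|T|=d}Q_T$.

If $k\le d<\ell$, then (2.5) shows that the corresponding family $p$ is admissible on each such $T$. By Proposition 2.2,
$$
\dim B_d\le\binom bd\,d!\,a_dw^d\le a_d(bw)^d\le2a_d\nu^d
$$
for large $\nu$.

For $d=\ell$, regard $a_0,\dots,a_\ell$ as functions of the parameter $\rho$. They are positive at 0, so there is a least $\rho'\in(0,\rho]$ at which one of them vanishes. For $|T|=\ell$, the family defined by $\rho'$ is admissible and has $Z_T=0$, by (2.3). We have imposed at least as many relations as Proposition 2.2 requires for this family. Hence $Q_T=0$. ∎

*Proof of Proposition 3.3.* Fix $\rho>0$. We may choose integers
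$$
\nu\sim\Bigl(\frac m{\rho n}\Bigr)^{1/(k-1)},\qquad s=\lceil n/\nu\rceil,
$$
such that $s\mu(\nu)\le m$ for large $n$. Indeed, suppose that $\nu$ is asymptotic to $1-\eta$ times the stated value, with $0<\eta<1$ fixed. Then (3.2) gives $\nu\to\infty$ and $n/\nu\to\infty$, so that $s\mu(\nu)\sim(1-\eta)^{k-1}m$. It is now enough to let $\eta$ tend to 0 sufficiently slowly. With this choice,
$$
s\nu\sim n,\qquad s\rho\nu^k\sim m,\qquad \nu t_0\to z_0,\qquad s\Delta\sim D. \tag{5.1}
$$

Take $s$ copies of the system of Lemma 5.1 in disjoint sets of variables, and set $s\nu-n$ of the variables to zero. This gives at most $m$ forms in $n$ variables, whose quotient ring is a quotient of $B^{\otimes s}$. By semicontinuity, $H_A\le H_B^s$ coefficientwise. In particular $A_{s\ell}=0$, and $s\ell\sim(\ell/\Delta)D$. Since $\rho$ may be arbitrarily small, part (i) follows from Lemma 2.3(i).

Now put $t=\tau t_0$. For large $n$ we have $\nu t\le z_0$, so Lemma 2.3(ii) gives
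$$
H_B(t)\le2\sum_{d<\ell}a_d(\nu t)^d\le2\ell\exp\psi(\nu t).
$$
Both $nt$ and $mt^k$ are $O(D)$. Hence, by (5.1),
$$
\log H_A(t)\le s\psi(\nu t)+s\log2\ell=\Psi(t)+\Bigl(\frac{\log2\ell}{\Delta}+o(1)\Bigr)D.
$$
By Lemma 2.3(i), $(\log2\ell)/\Delta\to0$ as $\rho\to0$. This proves part (ii). ∎

*Proof of Theorem 3.1.* If no constant $C$ existed, there would be a sequence of counterexamples satisfying (3.2). It therefore suffices to prove both parts for large $n$ along any such sequence, with failure probability at most $e^{-\kappa m}$ in (i), for some $\kappa=\kappa(k,\varepsilon)>0$. Let $K$ be the algebraic closure of $\mathbb F$.

For (i), we may take $R=S$. Choose $0<\delta<1/3$ with $(1-\delta)^{-1/(k-1)}<1+\varepsilon$, and put
$$
c=\lceil\delta m\rceil,\qquad m_1=m-c,\qquad d=\lfloor(1+\varepsilon)D\rfloor.
$$
For large $n$ we have $c\le m_1$ and $k\le d\le n$, so that $\dim S_d\le4^n$. Also
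$$
D(n,m_1)\sim(1-\delta)^{-1/(k-1)}D.
$$
By Proposition 3.3(i), the ideal of $m_1$ general forms over $K$ therefore contains all forms of degree $d$. Apply Theorem 3.2, with $m_1$ in place of $m$, to the multiplication map $S_k\times S_{d-k}\to S_d$. We obtain
$$
\Pr\bigl(d_{\rm reg}(f)>d\bigr)\le5m\,4^ne^{-\delta^2m/12}\le e^{-\delta^2m/13} \tag{5.2}
$$
for large $n$, because $m/n\to\infty$.

For (ii), suppose that $(R/(f))_d=0$, and put $\Lambda=K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Then $(\Lambda/(f))_d=0$, and so $(\Lambda/(g))_d=0$ for general forms $g_1,\dots,g_m$. The Hilbert series $H$ of $\Lambda/(g)$ is thus a polynomial of degree less than $d$ with non-negative coefficients. Hence, for fixed $0<\tau<1$,
$$
d\log(1/\tau)\ge\log H(t_0)-\log H(\tau t_0). \tag{5.3}
$$
Since $t_0\to0$, the inequality (2.1) gives
$$
\log H(t_0)\ge n\log(1+t_0)+m\log(1-t_0^k)=\Psi(t_0)-o(D).
$$
Since $\Lambda/(g)$ is a quotient of the ring $A$ of Proposition 3.3, we also have
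$$
\log H(\tau t_0)\le\Psi(\tau t_0)+o(D).
$$
Finally, $t\Psi'(t)$ is increasing on $[0,t_0]$, so
$$
\Psi(t_0)-\Psi(\tau t_0)\ge\tau t_0\Psi'(\tau t_0)\log(1/\tau)=\frac{k\tau-\tau^k}{k-1}\,D\log(1/\tau).
$$
Substituting in (5.3), we find
$$
d\ge\Bigl(\frac{k\tau-\tau^k}{k-1}-o(1)\Bigr)D.
$$
Taking $\tau$ close to 1 proves (ii). ∎

*Proof of Corollary 3.4.* By translation we may take $\xi=0$, and we again argue along a sequence satisfying (3.2).

For (i), choose $\delta$, $c$ and $m_1$ as above, and put $d=\lceil(1+\varepsilon)D\rceil$. Since $m_1-n\sim m_1$, Proposition 3.3(i) provides, for large $n$, a system of $m_1-n$ forms $g_i$ over $K$ whose ideal contains all forms of degree $d-k$. Consider the bilinear map
$$
P_k(0)\times P_{d-k}\to P_d(0),
$$
together with the $m_1$ elements $g_1,\dots,g_{m_1-n},x_1,\dots,x_n$ of $P_k(0)_K$. The multiples of the $x_j$ give all monomials of degree between 1 and $d-k+1$. The multiples of the $g_i$ span all monomials of degree between $d-k$ and $d$. Thus Theorem 3.2 applies.

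As $\dim P_d\le4^n$, the estimate in (5.2) bounds the probability that $M_d\ne P_d(0)$. Equality in degree $d$ implies equality in all higher degrees, because $M_{d+1}\supset P_1M_d$.

For (ii), suppose that $M'_d=P_d(0)$ with $d\ge1$. Taking homogeneous parts of degree $d$, we see that $S_d$ lies in the ideal generated by the $x_j^q$ and the degree $k$ parts of the $f_i$. Theorem 3.1(ii), with $J=(x_1^q,\dots,x_n^q)$, now gives $d\ge(1-\varepsilon)D$. ∎
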